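\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$L^p$ solvability and parabolic uniform rectifiability]{A direct proof that solvability of the $L^p$ Dirichlet problem for the heat equation implies parabolic uniform rectifiability}
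\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\ree$ be an open set in space-time with interior corkscrews, whose boundary $\Sigma$ is time-symmetric Ahlfors--David regular. Bortz, Hofmann, Martell and Nystr\"om proved that $\Sigma$ is parabolic uniformly rectifiable whenever caloric measure is in weak-$A_\infty$ with respect to surface measure. We give a short proof of this theorem. We bound the $\beta$-numbers of $\Sigma$ directly by the second derivatives of the Green function, through a one-variable computation along parabolic rays. The only obstruction comes from scales at which the boundary has two parallel sheets, and a divergence identity shows that these scales pack. No approximating graphs are constructed, and neither the case of graph domains nor any characterization of uniform rectifiability is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
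\tableofcontents

\section{Introduction and statement of the main result}

This paper gives a short proof of a theorem of Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN2} on a one-phase free boundary problem for the heat equation. Let $\Omega$ be an open subset of space-time, with boundary $\Sigma$ and parabolic surface measure $\sigma$. Under mild background assumptions, the Dirichlet problem in $\Omega$ is solvable with data in $L^p(d\sigma)$, for some finite $p$, exactly when caloric measure is in weak-$A_\infty$ with respect to $\sigma$; see \cite{GH}. The theorem says that this property forces $\Sigma$ to be parabolic uniformly rectifiable. All terms are defined in Section \ref{sec:notation}.

\begin{theorem}\label{main}
Let $n\geq1$, and let $\Omega\subset\ree$ be an open set which satisfies the corkscrew condition with constant $\gamma$, and whose boundary $\Sigma$ is time-symmetric ADR with constant $M$. Suppose that caloric measure is in weak-$A_\infty$ with respect to $\sigma$, with constants $q$ and $C_1$. Then $\Sigma$ is parabolic uniformly rectifiable with constants $(M,c)$, where $c$ depends only on $n$, $M$, $\gamma$, $q$ and $C_1$.
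\end{theorem}

\begin{remark}
The hypotheses and the conclusion are those of \cite[Theorem 1.1]{BHMN2}. In particular, $\Sigma$ is unbounded, and no connectivity is assumed.
\end{remark}

The corkscrew condition serves only to place the pole of the Green function. Time symmetry is used only through the known boundary estimates recalled in Section \ref{sec:green}. Apart from those estimates and classical facts about the heat equation and dyadic cubes, the proof is self-contained.

Parabolic uniform rectifiability was introduced by Hofmann, Lewis and Nystr\"om \cite{HLN1,HLN2}, following David and Semmes \cite{DS1,DS2}. It is a Carleson measure condition on the mean square distance from $\Sigma$ to time-independent hyperplanes. Kaufman and Wu \cite{KW} showed that caloric measure can be singular on a Lip(1,1/2) graph. Lewis and Murray \cite{LM} proved the $A_\infty$ property when the graph also has a half-order time derivative in BMO, which for graphs amounts to parabolic uniform rectifiability. The converse for graphs is the main result of \cite{BHMN1}. The elliptic counterpart of Theorem \ref{main} is due to Hofmann, Le, Martell and Nystr\"om \cite{HLMN} and to Mourgoglou and Tolsa \cite{MT}.

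The proof in \cite{BHMN2} begins, like that in \cite{HLMN}, with a weak half-space approximation of $\Sigma$. In the parabolic setting this property does not imply uniform rectifiability. The authors therefore build Lip(1,1/2) graphs over stopping time trees, transfer the $A_\infty$ property to the domains above these graphs, and apply \cite{BHMN1}. They then pack the trees using Brown's area integral estimates \cite{Br}, and conclude with the theorem of \cite{BHHLN} on corona decompositions.

Later work also passes through graphs. Bortz, Hidalgo-Palencia, Hofmann and Warta \cite{BHHW} deduce parabolic uniform rectifiability from Carleson measure estimates, or from a corona decomposition for caloric measure, under weaker background assumptions. They adapt the construction of \cite{BHMN2} and again finish with \cite{BHMN1}. Hoffman, Hyde and Mourgoglou \cite{HHM} deduce it from bilateral approximation by unions of planes together with boundedness of the parabolic Riesz transform, using a Reifenberg parametrization and a theorem of Hoffman for graphs \cite{Ho}. We use none of these results. We verify the Carleson condition in the definition directly.

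Several of our ingredients come from earlier work. The plan of controlling the Green function $u$ near an ample part of the boundary, and then integrating $u|\nabla^2u|^2$ by parts, goes back to Lewis and Vogel \cite{LV} and to \cite{HLMN}. For the heat equation, this integration by parts appears in \cite{LN,BHMN1,BHMN2}; it is the quadratic case of Lemma \ref{identity}. The half-spaces in our compactness argument are a limiting form of the weak half-space approximation. The quantity $L_z(y)$ below is, up to sign, the spatial homogeneity defect in Weiss's monotonicity formula \cite{We}. Bounding $\beta$-numbers by such defects is an idea of Naber and Valtorta \cite{NV}, applied to free boundaries by Edelen and Engelstein \cite{EE}, although we use no monotonicity formula. To our knowledge, the new points are the estimate along rays (Lemma \ref{ray}) and the use of the cubic case of Lemma \ref{identity} to pack double sheets (Section \ref{sec:pack}). The latter does a job similar to the geometric passage from unions of planes to single planes in \cite{DS2,HHM}.

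\subsection{Outline of the proof}
There is a preliminary reduction, followed by three steps.

\smallskip
\noindent{\bf Step 0 - Reduction to an ample set.}
The weak-$A_\infty$ condition gives, in each surface ball, an ample set $F$ at whose points a normalized Green function $u$ grows exactly linearly. By a John--Nirenberg argument, it is enough to bound the $\beta$-number square function on $F$.

\smallskip
\noindent{\bf Step 1 - A divergence identity.}
For each homogeneous polynomial $f$ of degree at least two, the vector field $-f(\nabla u)\nabla u$ can be corrected so that its space-time divergence is $O(u|\nabla^2u|^2)$. The choice $f(\xi)=|\xi|^2$ gives the usual square function estimate. The choices $f(\xi)=\xi_i^3$ then give $n$ signed measures $\nu_i$ of finite mass.

\smallskip
\noindent{\bf Step 2 - The estimate along rays.}
Let $L_z$ be the spatial affine approximation of $u$ at a point $z$ where $u$ is large. We compare $\Sigma$ with the plane $\{L_z=0\}$. To estimate $L_z(y)$ for $y\in\Sigma$, we slide $z$ toward $y$ along a parabolic ray until $u$ becomes small. The change in $L_z(y)$ is controlled by the square function. So is the scale at which we stop, unless at that scale we find a tangent plane that leaves $y$ well on its negative side. We call such a scale bad.

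\smallskip
\noindent{\bf Step 3 - Packing the bad scales.}
At a bad scale where the square function is small, $u$ is close to
\[
a_+\max(Z\cdot e,0)+a_-\max(-Z\cdot e-h,0),\qquad a_+,a_-,h>0 .
\]
Since $\xi_i^3$ is odd, some $\nu_i$ has opposite signs on the two sheets. Smoothing $\nu_i$ at that scale therefore cancels a definite amount of mass. As the total mass is finite, the bad scales pack.

\subsection{Organization of the paper}
Section \ref{sec:notation} contains the definitions. Step 0 occupies Sections \ref{sec:green} and \ref{sec:prelim}, where Theorem \ref{main} is reduced to Proposition \ref{mainprop}. Step 1 is carried out in Section \ref{sec:square}. In Section \ref{sec:beta} we carry out Step 2, and reduce the proposition to Lemma \ref{keylemma}. That lemma is Step 3, and is proved in Section \ref{sec:pack}.

\section{Notation and Definitions}\label{sec:notation}

The letters $x,y,z,w$ denote points of $\ree=\re^n\times\re$, and $X,Y,Z,W$ denote their spatial components. For $z=(Z,t)$ and $r>0$ we set
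\[
\|z\|:=\max\big(|Z|,|t|^{1/2}\big),\qquad r\cdot z:=(rZ,r^2t).
\]
Distances and diameters refer to the metric $\|z-w\|$. Its open balls are the parabolic cylinders $C(z,r)$, whose Lebesgue measure is a dimensional multiple of $r^{n+2}$. The operators $\nabla$, $\dv$ and $\Delta$ act in the space variables.

Given a closed set $\Sigma$, we write
\[
\delta(z):=\dist(z,\Sigma),\qquad \Delta(y,r):=\Sigma\cap C(y,r)\quad(y\in\Sigma),
\]
and we let $\sigma$ be the restriction to $\Sigma$ of the $(n+1)$-dimensional Hausdorff measure of this metric. Using $|Z|+|t|^{1/2}$ instead, as in \cite{BHMN2}, changes only the constants.

\begin{definition}[Ahlfors--David regularity]
A nonempty closed set $\Sigma$ is \emph{ADR} with constant $M$ if
\[
M^{-1}r^{n+1}\leq\sigma(\Delta(y,r))\leq Mr^{n+1},\qquad y\in\Sigma,\quad 0<r<\infty .
\]
It is \emph{time-symmetric ADR} if the lower bound also holds for each of the two parts of $\Delta(y,r)$ that lie strictly before and strictly after $y$ in time.
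\end{definition}

\begin{definition}[Corkscrew condition]
An open set $\Omega$ satisfies the \emph{corkscrew condition} with constant $\gamma\geq1$ if, for all $y\in\partial\Omega$ and $r>0$, the set $\Omega\cap C(y,r)$ contains a cylinder $C(z,r/\gamma)$.
\end{definition}

We let $\omega^z$ denote caloric measure for $\Omega$ with pole at $z$. It has mass at most $1$.

\begin{definition}[Weak-$A_\infty$]\label{weakA}
Caloric measure is in \emph{weak-$A_\infty$} with constants $q>1$ and $C_1$ if the following holds for all $x\in\Sigma=\partial\Omega$, $r>0$ and $z\in\Omega\setminus C(x,4r)$. We have $\omega^z\ll\sigma$ on $\Delta(x,r)$, and $k:=d\omega^z/d\sigma$ satisfies
\[
\bigg(\frac1{\sigma(\Delta(y,\rho))}\int_{\Delta(y,\rho)}k^q\,d\sigma\bigg)^{1/q}
\leq \frac{C_1}{\sigma(\Delta(y,2\rho))}\int_{\Delta(y,2\rho)}k\,d\sigma
\]
whenever $y\in\Sigma$ and $C(y,2\rho)\subset C(x,r)$.
\end{definition}

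\begin{definition}[Parabolic uniform rectifiability]
Let $\Sigma$ be ADR with constant $M$. For $y\in\Sigma$ and $r>0$, set
\[
\beta(y,r)^2:=\inf_P\frac1{\sigma(\Delta(y,r))}\int_{\Delta(y,r)}\Big(\frac{\dist(w,P)}r\Big)^2d\sigma(w),
\]
where $P$ ranges over the hyperplanes that contain a line parallel to the time axis. We say that $\Sigma$ is \emph{parabolic uniformly rectifiable} with constants $(M,c)$ if
\begin{equation}\label{UR}
\int_{\Delta(x,R)}\int_0^R\beta(y,r)^2\,\frac{dr}r\,d\sigma(y)\leq cR^{n+1},\qquad x\in\Sigma,\quad R>0 .
\end{equation}
\end{definition}

Note that $\beta\leq1$, and that by ADR,
\begin{equation}\label{betamono}
\beta(y,r)\leq M(r'/r)^{(n+3)/2}\beta(y',r')\quad\text{if }\Delta(y,r)\subset\Delta(y',r').
\end{equation}

An ADR set carries a system of dyadic cubes \cite{Ch,DS1}. That is, there are nested Borel partitions $\dd_k$ of $\Sigma$, $k\in\mathbb Z$, and a constant $c_*=c_*(n,M)\geq1$, such that each $Q\in\dd_k$ has diameter at most $c_*\ell(Q)$ and contains a surface ball $\Delta(x_Q,\ell(Q)/c_*)$. Here $\ell(Q):=2^{-k}$. Cubes of different generations are regarded as distinct.

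We will often use the interior estimates for solutions of the adjoint heat equation $\partial_tu+\Delta u=0$ in $C(z,r)$:
\begin{equation}\label{interior}
r^j|\nabla^ju(z)|\leq c(n,j)\bigg(r^{-n-2}\int_{C(z,r)}u^2\bigg)^{1/2},\qquad j\geq0 .
\end{equation}
They apply also to derivatives of $u$. By the equation, one time derivative counts as two space derivatives.

\subsection{Conventions concerning floating constants}
In Sections \ref{sec:green} and \ref{sec:prelim}, the constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $n,M,\gamma,q,C_1$. From Section \ref{sec:square} on, they depend only on the parameters $n,M,\Lambda,\alpha$ of Definition \ref{triple}. Any further dependence is shown by a subscript. The letters $c,c'$ denote positive constants of the same kind. \emph{Sums over $r$ or $\rho$ always run over dyadic numbers $2^{-k}$, $k\in\mathbb Z$.}

\section{Estimates for caloric measure and the Green function}\label{sec:green}

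In this section, $\Omega$ satisfies the hypotheses of Theorem \ref{main}. We first recall some potential theory; see \cite{Wa,GH}. By time-symmetric ADR and Wiener's criterion \cite{EG}, every point of $\Sigma$ is regular for both the heat equation and its adjoint. Let $\Gamma$ be the heat kernel, so that $0\leq\Gamma(z)\lesssim\|z\|^{-n}$. The Green function is
\begin{equation}\label{green}
G(w,z)=\Gamma(w-z)-\int_\Sigma\Gamma(y-z)\,d\omega^w(y),\qquad w,z\in\Omega .
\end{equation}
It satisfies $0\leq G(w,z)\leq\Gamma(w-z)$. Off the diagonal, it solves the heat equation in $w$ and the adjoint equation in $z$, and it vanishes continuously on $\Sigma$ in each variable.

Set $G(w,z):=0$ for $z\notin\Omega$. Then \eqref{green} also holds for $z\notin\overline\Omega$, because $\Gamma(\cdot-z)$ is then caloric in $\Omega$, continuous on $\overline\Omega$, and vanishes at infinity. Since $\Sigma$ has Lebesgue measure zero, we may integrate \eqref{green} against $(\Delta-\partial_t)\phi$ to obtain
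\begin{equation}\label{riesz}
\int_\Sigma\phi\,d\omega^w=\int G(w,z)\,(\Delta-\partial_t)\phi(z)\,dz,\qquad\phi\in C_c^\infty(\ree\setminus\{w\}).
\end{equation}

The next lemma is due to Genschaw and Hofmann. Part (b) is their estimate with time reversed.

\begin{lemma}[{\cite[Lemmas 2.2 and 2.5]{GH}}]\label{GHlemma}
There are $c_0\geq1$ and $\alpha\in(0,1)$, depending only on $n$ and $M$, such that the following hold for $y\in\Sigma$, $r>0$ and $z\in\Omega\cap C(y,r)$.
\begin{enumerate}
\item[(a)] $\omega^z(\Delta(y,c_0r))\geq1/c_0$.
\item[(b)] If $u$ is a bounded non-negative solution of the adjoint heat equation in $\Omega\cap C(y,2r)$, vanishing continuously on $\Delta(y,2r)$, then
\[
u(z)\leq c_0\big(\delta(z)/r\big)^\alpha\sup_{\Omega\cap C(y,2r)}u .
\]
\end{enumerate}
\end{lemma}

The following definition lists all that we will need to know about the Green function.

\begin{definition}\label{triple}
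Let $\Sigma$ be ADR with constant $M$, and let $\Lambda\geq1$ and $\alpha\in(0,1)$. Let $F\subset\Sigma$ be a nonempty compact set with $\diam F\leq\Lambda$, and put
\[
D(z):=\dist(z,F).
\]
Let $u$ be a function on $\{D<1\}$ that solves the adjoint heat equation in $\{D<1\}\setminus\Sigma$. We call $(\Sigma,F,u)$ an \emph{admissible triple} if
\begin{gather}
0\leq u\leq\Lambda\,\delta^\alpha D^{1-\alpha}\quad\text{in }\{D<1\},\label{upper}\\
\sup_{C(y,r)}u\geq r/\Lambda\quad\text{for all }y\in F\text{ and }0<r\leq1.\label{lower}
\end{gather}
\end{definition}

Since $\delta\leq D$, \eqref{upper} implies that $u\leq\Lambda D$. It also implies that $u$ is continuous and vanishes on $\Sigma$.

\begin{lemma}\label{ample}
Let $R_0:=20c_0\gamma$, and let $\alpha$ be as in Lemma \ref{GHlemma}. There is $\Lambda\lesssim1$ such that for each $x\in\Sigma$ there is an admissible triple $(\Sigma,F,u)$ with $F\subset\Delta(x,R_0)$ and $\sigma(F)\gtrsim1$.
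\end{lemma}

\begin{proof}
By the corkscrew condition, there is $p\in\Omega\cap C(x,10\gamma)$ with $\delta(p)\geq10$. Set $\omega:=\omega^p$, $u:=G(p,\cdot)$ and $\Delta_0:=\Delta(x,R_0/2)$. Then $\omega(\Delta_0)\geq1/c_0$ by Lemma \ref{GHlemma}(a). Cover $\Delta_0$ by a bounded number of surface balls of radius $1$, and apply Definition \ref{weakA} to each of them, with $r=2$ and $\rho=1$. Since $\omega(\Sigma)\leq1$, we get $\int_{\Delta_0}k^q\,d\sigma\lesssim1$. By H\"older's inequality,
\begin{equation}\label{holder}
\omega(E)\lesssim\sigma(E)^{1-1/q}\quad\text{for Borel sets }E\subset\Delta_0 .
\end{equation}

Given $N\geq1$, define
\begin{align*}
E_1&:=\{y\in\Delta_0:\omega(\Delta(y,r))>Nr^{n+1}\text{ for some }r>0\},\\
E_2&:=\{y\in\Delta_0:\omega(\Delta(y,r))<r^{n+1}/N\text{ for some }r\in(0,1]\}.
\end{align*}
These are Borel sets, since rational $r$ suffice. The Vitali covering lemma gives $\sigma(E_1)\lesssim1/N$, so $\omega(E_1)\lesssim N^{-1+1/q}$. The same lemma covers $E_2$ by balls $\Delta(y_l,r_l)$ as in the definition of $E_2$, with the balls $\Delta(y_l,r_l/5)$ disjoint. Hence
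\[
\omega(E_2)\leq N^{-1}\sum_lr_l^{n+1}\lesssim N^{-1}\sigma(\Delta(x,R_0))\lesssim1/N .
\]
Fix $N\lesssim1$ so that $\omega(E_1\cup E_2)\leq1/(2c_0)$. By \eqref{holder}, the set $\Delta_0\setminus(E_1\cup E_2)$ contains a compact set $F$ with $\sigma(F)\gtrsim1$.

Let $y\in F$, $0<r\leq2$ and $z\in\Omega\cap C(y,r)$. By Lemma \ref{GHlemma}(a),
\[
G(w,z)\lesssim r^{-n}\lesssim r^{-n}\omega^w(\Delta(y,3c_0r)),\qquad w\in\Omega\cap\partial C(y,2r).
\]
Also, $G(\cdot,z)$ vanishes on $\Sigma$ and at infinity. The maximum principle in $\Omega\setminus\overline{C(y,2r)}$, which contains $p$, therefore gives
\[
u(z)\lesssim r^{-n}\omega(\Delta(y,3c_0r))\lesssim r .
\]
By Lemma \ref{GHlemma}(b), it follows that $u\lesssim\delta^\alpha r^{1-\alpha}$ in $C(y,r)$ for $r\leq1$. Given $z$ with $D(z)<1$, we take $y\in F$ nearest to $z$ and let $r$ decrease to $D(z)$. This proves \eqref{upper}.

Finally, let $y\in F$ and $0<r\leq1$. Choose a non-negative $\phi\in C_c^\infty(C(y,r))$, equal to $1$ on $C(y,r/2)$, with $|(\Delta-\partial_t)\phi|\lesssim r^{-2}$. By \eqref{riesz},
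\[
r^{n+1}\lesssim\omega(\Delta(y,r/2))\leq\int_\Sigma\phi\,d\omega\lesssim r^n\sup_{C(y,r)}u ,
\]
which is \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{main}: preliminaries}\label{sec:prelim}

The theorem will follow from the next estimate, in which neither $\Omega$ nor caloric measure appears.

\begin{proposition}\label{mainprop}
For every admissible triple $(\Sigma,F,u)$,
\[
\int_F\int_0^1\beta(y,r)^2\,\frac{dr}r\,d\sigma(y)\leq c(n,M,\Lambda,\alpha).
\]
\end{proposition}

We assume the proposition for now. The deduction of the theorem is a standard John--Nirenberg argument (cf.\ \cite[Part IV, Section 1.2]{DS2}), which we include.

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses are invariant under parabolic dilations. Hence, by Lemma \ref{ample} and Proposition \ref{mainprop}, every $\Delta(x,R)$ contains a set $F$ such that
\begin{equation}\label{bigpiece}
\sigma(F)\gtrsim R^{n+1},\qquad\int_F\int_0^{R/R_0}\beta(y,r)^2\,\frac{dr}r\,d\sigma(y)\lesssim R^{n+1}.
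\end{equation}
For a dyadic cube $Q$, put $\beta(Q):=\beta(x_Q,2c_*\ell(Q))$. By \eqref{betamono}, for all $y\in Q$,
\begin{equation}\label{discrete}
\int_{\ell(Q)/2}^{\ell(Q)}\beta(y,r)^2\,\frac{dr}r\lesssim\beta(Q)^2\lesssim\int_{3c_*\ell(Q)}^{6c_*\ell(Q)}\beta(y,r)^2\,\frac{dr}r .
\end{equation}

Given a cube $Q_0$, apply \eqref{bigpiece} to $\Delta(x_{Q_0},\ell(Q_0)/c_*)$, and use $\beta\leq1$ for the boundedly many larger scales. By \eqref{discrete} and Chebyshev's inequality, there are $N\lesssim1$ and $\theta\gtrsim1$ such that
\[
\sigma\Big(\Big\{y\in Q_0:\sum_{Q:\,y\in Q\subset Q_0}\beta(Q)^2\leq N\Big\}\Big)\geq\theta\sigma(Q_0).
\]
Let $\{Q_j\}$ be the maximal subcubes of $Q_0$ for which $\sum_{Q:\,Q_j\subset Q\subset Q_0}\beta(Q)^2>N$. Then $\sum_j\sigma(Q_j)\leq(1-\theta)\sigma(Q_0)$. The subcubes of $Q_0$ that lie in no $Q_j$ contribute at most $N\sigma(Q_0)$ to $\sum_Q\beta(Q)^2\sigma(Q)$. Repeating the construction in each $Q_j$, and iterating, we find that
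\[
\sum_{Q\subset Q_0}\beta(Q)^2\sigma(Q)\leq N\sum_{l\geq0}(1-\theta)^l\sigma(Q_0)\lesssim\sigma(Q_0).
\]
Each $\Delta(x,R)$ is covered by a bounded number of cubes $Q_0$ with $R\leq\ell(Q_0)<2R$. Thus \eqref{UR} follows from the first inequality in \eqref{discrete}.
\end{proof}

For the rest of the paper, $(\Sigma,F,u)$ is an admissible triple. We note that $\sigma(\{D\leq2\})\lesssim1$, since $\diam F\leq\Lambda$.

\section{A divergence identity and a square function estimate}\label{sec:square}

Let $f$ be a homogeneous polynomial on $\re^n$ of degree $m\geq2$. Write
\[
g:=f(\nabla u),\qquad b:=(\nabla f)(\nabla u),\qquad A:=(\nabla^2f)(\nabla u),
\]
and define a vector field $V$ and a function $v$ by
\begin{equation}\label{fields}
V:=-g\nabla u+u\nabla g-\frac2{m-1}\,u\,(\partial_tu)\,b,\qquad v:=\frac{m+1}{m-1}\,ug .
\end{equation}

\begin{lemma}\label{identity}
In any open set where $\partial_tu+\Delta u=0$,
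\[
\dv V+\partial_tv=u\tr\big[A(\nabla^2u)^2\big]+\frac2{m-1}\,u\,\Delta u\,\tr\big[A\nabla^2u\big].
\]
In particular, if $f(\xi)=|\xi|^2$, then $\dv V+\partial_tv=2u|\nabla^2u|^2+4u(\Delta u)^2$.
\end{lemma}

\begin{proof}
The components of $\nabla u$ solve the same equation as $u$, so $(\partial_t+\Delta)g=\tr[A(\nabla^2u)^2]$. Hence
\[
\partial_t(ug)+\dv(u\nabla g-g\nabla u)=u\tr\big[A(\nabla^2u)^2\big]+2g\,\partial_tu .
\]
Next, $\partial_tg=b\cdot\nabla\partial_tu$ and $\dv b=\tr[A\nabla^2u]$, while $b\cdot\nabla u=mg$ by Euler's identity. Hence
\[
\partial_t(ug)-\dv\big(u\,(\partial_tu)\,b\big)=-(m-1)g\,\partial_tu-u\,\partial_tu\,\tr\big[A\nabla^2u\big].
\]
Add $2/(m-1)$ times the second equation to the first, and use $\partial_tu=-\Delta u$.
\end{proof}

We now cut off. Let $\chi(s):=\min(1,\max(s-1,0))$, so that $\chi(s)=0$ for $s\leq1$ and $\chi(s)=1$ for $s\geq2$. For $0<\tau\leq1/8$, set
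\[
\Psi_\tau:=\chi\Big(\frac\delta{\tau D}\Big)\big(1-\chi(4D)\big)\quad\text{off }\Sigma,\qquad\Psi_\tau:=0\quad\text{on }\Sigma .
\]
Thus $\Psi_\tau=1$ where $\delta\geq2\tau D$ and $0<D\leq1/4$, and $\Psi_\tau$ vanishes outside
\[
U_\tau:=\{\delta\geq\tau D,\ 0<D\leq1/2\}.
\]
For $z\in U_\tau$, the function $u$ is a solution in $C(z,\tau D(z))$, and is at most $2\Lambda D(z)$ there. By \eqref{interior}, $|\nabla^ju|\lesssim_{\tau,j}D^{1-j}$ in $U_\tau$. Consequently,
\begin{equation}\label{fieldbounds}
|V|\lesssim_{\tau,f}1,\qquad|v|\lesssim_{\tau,f}D,\qquad|\dv V+\partial_tv|\lesssim_{\tau,f}u|\nabla^2u|^2\quad\text{in }U_\tau .
\end{equation}

\begin{lemma}\label{square}
Let $0<\tau\leq1/8$. Then
\begin{equation}\label{squareest}
\int\Psi_\tau\,u\,|\nabla^2u|^2\,dz\lesssim_\tau1 .
\end{equation}
Moreover, for each $f$ as above, the distribution $\dv(\Psi_\tau V)+\partial_t(\Psi_\tau v)$ is a signed measure on $\ree$ with total variation $\lesssim_{\tau,f}1$.
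\end{lemma}

\begin{proof}
For $0<\lambda<1/8$, let $\Psi:=\Psi_\tau\,\chi(D/\lambda)$. The functions $\delta$ and $D$ are $1$-Lipschitz in space, and their squares are $1$-Lipschitz in time. So $\Psi$ is a Lipschitz function with compact support in $\{D<1\}\setminus\Sigma$, and almost everywhere
\[
|\nabla\Psi|+D|\partial_t\Psi|\lesssim_\tau D^{-1}1_{T_1\cup T_2\cup T_3},
\]
where
\[
T_1:=U_\tau\cap\{\delta\leq2\tau D\},\quad T_2:=U_\tau\cap\{\lambda\leq D\leq2\lambda\},\quad T_3:=U_\tau\cap\{D\geq1/4\}.
\]

For $z\in U_\tau$, the set $\Sigma\cap C(z,2\delta(z))$ lies in $\{D\leq2\}$, and has measure $\gtrsim_\tau D(z)^{n+1}$. By Fubini's theorem,
\[
\int_{T_l}\frac{dz}{D(z)}\lesssim_\tau\int_{\{D\leq2\}}\int_{\{z\in T_l:\,\|z-y\|<2\delta(z)\}}\frac{dz}{D(z)^{n+2}}\,d\sigma(y).
\]
Fix $y$. In the inner integral, $D(z)\approx r_l$, where $r_1:=D(y)$, $r_2:=\lambda$ and $r_3:=1$. For $l=1$, this is because $|D(z)-D(y)|\leq2\delta(z)\leq D(z)/2$. Since also $\|z-y\|\leq2D(z)$, the inner integral is bounded. Together with \eqref{fieldbounds}, this shows that
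\begin{equation}\label{cutofferror}
\int|V\cdot\nabla\Psi+v\,\partial_t\Psi|\,dz\lesssim_{\tau,f}1,\quad\text{uniformly in }\lambda .
\end{equation}

Take $f(\xi)=|\xi|^2$. By Lemma \ref{identity} and integration by parts,
\[
2\int\Psi u|\nabla^2u|^2\,dz\leq-\int(V\cdot\nabla\Psi+v\,\partial_t\Psi)\,dz\lesssim_\tau1 .
\]
Letting $\lambda\to0$, we obtain \eqref{squareest}. For general $f$, estimates \eqref{fieldbounds}, \eqref{squareest} and \eqref{cutofferror} bound the $L^1$ norm of $\dv(\Psi V)+\partial_t(\Psi v)$ uniformly in $\lambda$. Since $\Psi V\to\Psi_\tau V$ and $\Psi v\to\Psi_\tau v$ in $L^1$ as $\lambda\to0$, the second assertion follows.
\end{proof}

For $0<\kappa<1/8$, and for $y\in\Sigma$ and $\rho>0$ with $D(y)\leq\rho\leq\kappa/8$, we define
\[
S_\kappa(y,\rho):=\bigg(\rho^{-n-1}\int_{C(y,\rho/\kappa)\cap\{\delta>\kappa\rho\}}u\,|\nabla^2u|^2\,dz\bigg)^{1/2}.
\]

\begin{corollary}\label{Ssum}
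We have $\displaystyle\sum_{\rho\leq\kappa/8}\int_{\{D\leq\rho\}}S_\kappa(y,\rho)^2\,d\sigma(y)\lesssim_\kappa1$.
\end{corollary}

\begin{proof}
In the region defining $S_\kappa(y,\rho)$, we have $D\leq2\rho/\kappa\leq1/4$ and $\delta\geq\kappa^2D/2$. So $\Psi_\tau=1$ there, with $\tau=\kappa^2/4$. A given $z$ lies in such a region only if $\kappa\delta(z)<\rho<\delta(z)/\kappa$, which leaves $\lesssim_\kappa1$ dyadic values of $\rho$. For each of these, the corresponding points $y$ form a set of measure $\lesssim_\kappa\rho^{n+1}$. Now use Fubini's theorem and \eqref{squareest}.
\end{proof}

\section{Proof of Proposition \ref{mainprop}: the estimate along rays}\label{sec:beta}

Set $\eta:=1/(16\Lambda)$. For $z\in\{D<1\}\setminus\Sigma$, define the time-independent affine function
\[
L_z(w):=u(z)+\nabla u(z)\cdot(W-Z).
\]

\begin{definition}[Bad scales]\label{bad}
For $0<\rho\leq1/4$, let $\cB_\rho$ be the set of $y\in\Sigma$ with $D(y)\leq\rho$ for which there is a point $z$ such that
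\[
\|z-y\|\leq\rho,\qquad u(z)\geq\eta\rho/2,\qquad L_z(y)\leq-\eta\rho/2 .
\]
\end{definition}

Each $\cB_\rho$ is closed. The following packing estimate will be proved in Section \ref{sec:pack}.

\begin{lemma}\label{keylemma}
We have $\sum_{\rho\leq1/4}\sigma(\cB_\rho)\lesssim1$.
\end{lemma}

We first observe that the square function controls $\nabla^2u$ pointwise wherever $u$ is not small.

\begin{lemma}\label{pointwise}
There is $\kappa_1=\kappa_1(n,M,\Lambda,\alpha)\in(0,1/8)$ with the following property. Let $y\in\Sigma$, $D(y)\leq s\leq\rho\leq2s$ and $0<\rho\leq\kappa_1/8$. If $\|z-y\|\leq s$ and $u(z)\geq\eta s$, then
\[
u(z)\lesssim s,\qquad|\nabla u(z)|\lesssim1,\qquad s|\nabla^2u(z)|+s^2|\nabla^3u(z)|\lesssim S_{\kappa_1}(y,\rho).
\]
\end{lemma}

\begin{proof}
Since $D(z)\leq2s$, \eqref{upper} gives $\delta(z)\geq cs$ for some $c\in(0,1)$, and $u\leq3\Lambda s$ in $C(z,cs)$. By \eqref{interior}, $|\nabla u|+s|\partial_tu|\lesssim1$ in $C(z,cs/2)$. Hence $u\geq\eta s/2$ in $C(z,c's)$, for some $c'\leq c/2$. With $\kappa_1:=c/8$, this last cylinder lies in $C(y,\rho/\kappa_1)\cap\{\delta>\kappa_1\rho\}$. Applying \eqref{interior} to $\nabla^2u$, we obtain
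\[
\big(s|\nabla^2u(z)|+s^2|\nabla^3u(z)|\big)^2\lesssim s^{-n}\int_{C(z,c's)}|\nabla^2u|^2\lesssim S_{\kappa_1}(y,\rho)^2 .\qedhere
\]
\end{proof}

In the rest of this section, $S:=S_{\kappa_1}$ and $r_1:=\kappa_1/8$. For $y\in\Sigma$ and dyadic $r$ with $D(y)\leq r\leq r_1$, we put
\[
J(y,r):=\frac{D(y)}r+\sum_{D(y)\leq\rho\leq r}\frac\rho r\,\big(S(y,\rho)+1_{\cB_\rho}(y)\big).
\]

\begin{lemma}\label{ray}
Let $y$ and $r$ be as above. If $\|z-y\|\leq r$ and $u(z)\geq4\eta r$, then
\[
|L_z(y)|\lesssim r\,J(y,r).
\]
\end{lemma}

\begin{proof}
Write $z=y+(r\Xi,r^2\vartheta)$, with $|\Xi|\leq1$ and $|\vartheta|\leq1$. Consider the parabolic ray
\[
z_s:=y+(s\Xi,s^2\vartheta),\qquad0\leq s\leq r .
\]
Let $s_*$ be the least number in $[D(y),r]$ such that $u(z_s)\geq\eta s$ for all $s\in[s_*,r]$. For positive $s\in[s_*,r]$, define
\[
\varphi(s):=\frac{u(z_s)}s,\qquad\psi(s):=L_{z_s}(y)=u(z_s)-s\,\Xi\cdot\nabla u(z_s).
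\]
Differentiating, with all derivatives of $u$ evaluated at $z_s$, we find
\begin{align*}
\psi'(s)&=2s\vartheta\,\partial_tu-s\,\Xi\cdot(\nabla^2u)\,\Xi-2s^2\vartheta\,\Xi\cdot\nabla\partial_tu,\\
\varphi'(s)&=-\psi(s)/s^2+2\vartheta\,\partial_tu .
\end{align*}
Let $\rho(s)$ be the dyadic number in $[s,2s)$, and put $\varepsilon(s):=S(y,\rho(s))$. By Lemma \ref{pointwise},
\begin{equation}\label{ode}
|\psi(s)|\lesssim s,\qquad|\psi'(s)|\lesssim\varepsilon(s),\qquad\Big|\varphi'(s)+\frac{\psi(s)}{s^2}\Big|\lesssim\frac{\varepsilon(s)}s .
\end{equation}
Set
\[
E:=\int_{s_*}^r\varepsilon(s)\,ds\leq\sum_{D(y)\leq\rho\leq r}\rho\,S(y,\rho)\leq rJ(y,r).
\]
The first two bounds in \eqref{ode} give $|L_z(y)|=|\psi(r)|\lesssim s_*+E$; if $s_*=0$, this follows by a passage to the limit. It remains to show that $s_*\lesssim rJ(y,r)$.

This is clear if $s_*=D(y)$. Otherwise $s_*>0$ and $\varphi(s_*)=\eta$, and there are two cases.

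\smallskip
\noindent{\bf Case 1}: $\psi(s_*)\leq-\eta s_*$. Then the point $z_{s_*}$ shows that $y\in\cB_\rho$, with $\rho=\rho(s_*)$. Hence $s_*\leq\rho\,1_{\cB_\rho}(y)\leq rJ(y,r)$.

\smallskip
\noindent{\bf Case 2}: $\psi(s_*)>-\eta s_*$. Then $-\psi\leq\eta s_*+cE$ on $[s_*,r]$. Since $\varphi(r)\geq4\eta$, the last bound in \eqref{ode} yields
\[
3\eta\leq\int_{s_*}^r\varphi'(s)\,ds\leq(\eta s_*+cE)\int_{s_*}^\infty\frac{ds}{s^2}+\frac{cE}{s_*}=\eta+\frac{2cE}{s_*}.
\]
Hence $s_*\lesssim E\leq rJ(y,r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $x\in F$, and let $r\leq r_1$ be dyadic. By \eqref{lower}, there is $z\in C(x,r/2)$ with $u(z)\geq r/(4\Lambda)=4\eta r$. We claim that
\[
\beta(x,r/2)^2\lesssim r^{-n-1}\int_{\Delta(x,r/2)}\Big(\frac{L_z(y)}r\Big)^2d\sigma(y).
\]
If $|\nabla u(z)|\geq\eta$, then $P:=\{L_z=0\}$ is a time-independent hyperplane with $\dist(y,P)\leq|L_z(y)|/\eta$, and the claim follows. If $|\nabla u(z)|<\eta$, then $L_z\geq3\eta r$ on $\Delta(x,r/2)$, and the claim follows from $\beta\leq1$.

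Lemma \ref{ray} applies to this $z$ and to every $y\in\Delta(x,r/2)$. Integrating in $x$, and using ADR, we get
\[
\int_F\beta(x,r/2)^2\,d\sigma(x)\lesssim\int_{\{D\leq r\}}J(y,r)^2\,d\sigma(y).
\]
By the Cauchy--Schwarz inequality,
\[
J(y,r)^2\lesssim\Big(\frac{D(y)}r\Big)^2+\sum_{D(y)\leq\rho\leq r}\frac\rho r\,\big(S(y,\rho)^2+1_{\cB_\rho}(y)\big).
\]
We sum the geometric series in $r$, and then apply Corollary \ref{Ssum} and Lemma \ref{keylemma}:
\[
\sum_{r\leq r_1}\int_F\beta(x,r/2)^2\,d\sigma(x)\lesssim\sigma(\{D\leq r_1\})+\sum_{\rho\leq r_1}\bigg(\int_{\{D\leq\rho\}}S(y,\rho)^2\,d\sigma(y)+\sigma(\cB_\rho)\bigg)\lesssim1 .
\]
Finally, $\int_0^1\beta(x,r)^2\,dr/r\lesssim1+\sum_{r\leq r_1}\beta(x,r/2)^2$, by \eqref{betamono} and the bound $\beta\leq1$.
\end{proof}

\section{Proof of Lemma \ref{keylemma}: packing the bad scales}\label{sec:pack}

\subsection{The sign changes of a finite measure pack}
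Let $\nu$ be a signed measure on $\ree$ with finite total variation $\|\nu\|$. Let $0<\kappa<1/8$ and $\rho>0$. We denote by $\cE_\rho(\nu,\kappa)$ the set of $y\in\Sigma$ for which there are continuous functions $\phi_1,\phi_2:\ree\to[0,1]$, supported in $C(y,\rho/\kappa)$, such that
\[
\int\phi_1(z+w)\,d\nu(z)\geq\kappa\rho^{n+1},\qquad\int\phi_2(z+w)\,d\nu(z)\leq-\kappa\rho^{n+1}
\]
whenever $\|w\|\leq\kappa\rho$. We measure this set with $\sigma$ regarded as an outer measure.

\begin{lemma}\label{signs}
We have $\sum_\rho\sigma(\cE_\rho(\nu,\kappa))\lesssim_\kappa\|\nu\|$.
\end{lemma}

\begin{proof}
Let $\theta$ be the dyadic number in $(\kappa^2/8,\kappa^2/4]$. The dyadic numbers split into $\log_2(1/\theta)$ geometric progressions of ratio $\theta$. So it suffices to sum over a finite progression $\rho_j=\theta^j\rho_0$, $0\leq j\leq N$, with a bound independent of $\rho_0$ and $N$.

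Let $K_j$ be the uniform probability density on $C(0,2\rho_j/\kappa)$. We smooth $\nu$ one scale at a time, starting from the smallest:
\[
\mu_{N+1}:=\nu,\qquad\mu_j:=K_j*\mu_{j+1}\quad(0\leq j\leq N).
\]
The mass cancelled at step $j$ has density
\[
\Phi_j:=K_j*|\mu_{j+1}|-|K_j*\mu_{j+1}|=2\min\big(K_j*\mu_{j+1}^+,\,K_j*\mu_{j+1}^-\big).
\]
Since $\int\Phi_j\,dz=\|\mu_{j+1}\|-\|\mu_j\|$, we have $\sum_j\int\Phi_j\,dz\leq\|\nu\|$.

Let $y\in\cE_{\rho_j}(\nu,\kappa)$. The measure $\mu_{j+1}$ is the convolution of $\nu$ with a probability measure carried by the set where $\|w\|\leq\sum_{l>j}2\rho_l/\kappa\leq\kappa\rho_j$. Testing $\mu_{j+1}$ against $\phi_1$ and $\phi_2$, we see that
\[
\mu_{j+1}^\pm\big(C(y,\rho_j/\kappa)\big)\geq\kappa\rho_j^{n+1}.
\]
Therefore $\Phi_j\gtrsim_\kappa1/\rho_j$ in $C(y,\rho_j)$, and so $\int_{C(y,\rho_j)}\Phi_j\,dz\gtrsim_\kappa\rho_j^{n+1}$. Let $\{y_l\}$ be a maximal $2\rho_j$-separated subset of $\cE_{\rho_j}(\nu,\kappa)$. The balls $\Delta(y_l,2\rho_j)$ cover this set, and the cylinders $C(y_l,\rho_j)$ are disjoint. Hence $\sigma(\cE_{\rho_j}(\nu,\kappa))\lesssim_\kappa\int\Phi_j\,dz$, and we sum in $j$.
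\end{proof}

\subsection{Bad scales produce sign changes}
Fix $\phi\in C_c^\infty(C(0,1))$, radial in the space variables, with $0\leq\phi\leq1$ and $\phi(0)=1$. For a unit vector $e\in\re^n$, let $I>0$ be the integral of $\phi$ over the hyperplane $\{Z\cdot e=0\}$, with respect to Lebesgue measure on that hyperplane. Fix $\tau_0\in(0,1/8]$ so small that
\begin{equation}\label{tau0}
\int_{\{0<Z\cdot e\leq4\tau_0\}}\big(|\nabla\phi|+2(Z\cdot e)|\partial_t\phi|\big)\,dz\leq I/2 .
\end{equation}
Neither $I$ nor $\tau_0$ depends on $e$, so both are dimensional constants. For $1\leq i\leq n$, let $V$ and $v$ be given by \eqref{fields} with $f(\xi)=\xi_i^3$, and set
\[
\nu_i:=\dv(\Psi_{\tau_0}V)+\partial_t(\Psi_{\tau_0}v).
\]
By Lemma \ref{square}, $\|\nu_i\|\lesssim1$.

\begin{lemma}\label{compact}
There is $\kappa=\kappa(n,M,\Lambda,\alpha)\in(0,1/8)$ such that if
\[
\rho\leq\kappa/8,\qquad y\in\cB_\rho,\qquad D(y)\leq\kappa\rho,\qquad S_\kappa(y,\rho)\leq\kappa,
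\]
then $y\in\cE_\rho(\nu_i,\kappa)$ for some $i$.
\end{lemma}

\begin{proof}
Suppose not. Then the statement fails for a sequence $\kappa_j\to0$, for some admissible triples with the same parameters $n,M,\Lambda,\alpha$, and some points $y_j$ and scales $\rho_j\leq\kappa_j/8$. Apply the change of variables $z\mapsto y_j+\rho_j\cdot z$ to the $j$th triple, and divide its solution by $\rho_j$. We denote the resulting objects by $\Sigma_j,F_j,u_j,\delta_j,D_j$, and the rescaled cutoff $\Psi_{\tau_0}$ by $\Psi_j$. Then
\[
0\in\Sigma_j,\qquad D_j(z)\leq\|z\|+\kappa_j,\qquad\int_{C(0,1/\kappa_j)\cap\{\delta_j>\kappa_j\}}u_j|\nabla^2u_j|^2\,dz\leq\kappa_j^2 .
\]
The bounds \eqref{upper}, \eqref{lower} and \eqref{fieldbounds} are scale invariant. They now hold on regions, and for radii, that increase without bound. On any fixed compact set, $\Psi_j=\chi(\delta_j/(\tau_0D_j))$ for large $j$.

\smallskip
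\noindent{\bf Part 1: the limit has two sheets.}
By \eqref{upper} and \eqref{interior}, on each compact set we have
\[
u_j+\delta_j|\nabla u_j|+\delta_j^2|\partial_tu_j|\lesssim\delta_j^\alpha\quad\text{off }\Sigma_j,
\]
with a constant independent of $j$. So the $u_j$ are locally uniformly H\"older continuous. After passing to a subsequence, they converge locally uniformly on $\ree$ to a function $u_\infty\geq0$ with $u_\infty(0)=0$. By \eqref{lower},
\begin{equation}\label{nondeg}
\liminf_{j\to\infty}D_j(z)=0\quad\Longrightarrow\quad z\in\overline{\{u_\infty>0\}}.
\end{equation}

On each compact subset of $\{u_\infty>0\}$, the functions $\delta_j$ are bounded below for large $j$, by \eqref{upper}. So the convergence is smooth in $\{u_\infty>0\}$, and there $\nabla^2u_\infty=0$ and $\partial_tu_\infty=-\Delta u_\infty=0$. Hence, on each component $O$ of $\{u_\infty>0\}$, the function $u_\infty$ coincides with a time-independent affine function $L$. The set $O$ is open and relatively closed in the connected set $\{L>0\}$, so $O=\{L>0\}$. Since $u_\infty(0)=0$, $L$ is not constant. Thus the components are half-spaces. Disjoint half-spaces have opposite normals, so there are at most two components.

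By \eqref{nondeg}, the origin lies on the boundary of one component, which we write as $H_+=\{Z\cdot e>0\}$ with $|e|=1$. Next, Definition \ref{bad} provides points $z_j$ with
\[
\|z_j\|\leq1,\qquad u_j(z_j)\geq\eta/2,\qquad u_j(z_j)-\nabla u_j(z_j)\cdot Z_j\leq-\eta/2 .
\]
Any limit point of $(z_j)$ lies in a component whose affine function is negative at the origin. This component is not $H_+$, so it is $H_-=\{Z\cdot e<-h\}$ for some $h>0$. Writing $d_\pm:=\dist(\cdot,\partial H_\pm)$, we conclude that there are $a_\pm>0$ such that
\[
u_\infty=a_\pm d_\pm\ \text{ in }H_\pm,\qquad u_\infty=0\ \text{ in the slab }\{-h\leq Z\cdot e\leq0\}.
\]

\smallskip
\noindent{\bf Part 2: the limit of the fields.}
Choose $i$ with $e_i\neq0$. Let $V_j,v_j$ be given by \eqref{fields} for $u_j$ and $f(\xi)=\xi_i^3$, and let
\[
\widetilde\nu_j:=\dv(\Psi_jV_j)+\partial_t(\Psi_jv_j).
\]
This is $\rho_j^{-n-1}$ times the image, under the rescaling, of the measure $\nu_i$ of the $j$th triple. So our assumption says that $0\notin\cE_1(\widetilde\nu_j,\kappa_j)$, where this set is defined relative to $\Sigma_j$.

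By \eqref{fieldbounds}, $\Psi_jV_j$ and $\Psi_jv_j$ are bounded on compact sets, uniformly in $j$. Smooth convergence gives
\[
V_j\to-a_\pm^4e_i^3\,e,\qquad v_j\to\pm2a_\pm^4e_i^3\,d_\pm\qquad\text{pointwise in }H_\pm .
\]
In the open slab, $\Psi_jV_j$ and $\Psi_jv_j$ tend to $0$ pointwise. Indeed, if $z$ is in the open slab, then $\liminf D_j(z)>0$ by \eqref{nondeg}. For those large $j$ with $\Psi_j(z)\neq0$, we have $\delta_j(z)\geq\tau_0D_j(z)$. So these $u_j$ are solutions in a fixed small cylinder about $z$, in which they tend to $0$ uniformly, and \eqref{interior} applies.

\smallskip
\noindent{\bf Part 3: the two sheets have opposite signs.}
Let
\[
\phi_+(z):=\phi(h^{-1}\cdot z),\qquad\phi_-(z):=\phi_+\big(z+(he,0)\big).
\]
Both functions are supported in $C(0,2h)$, and $\phi_\pm$ vanishes on $H_\mp$. By Part 2 and dominated convergence,
\begin{align*}
\int\phi_\pm\,d\widetilde\nu_j&=-\int\Psi_j\big(V_j\cdot\nabla\phi_\pm+v_j\,\partial_t\phi_\pm\big)\,dz\\
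&=a_\pm^4e_i^3\int_{H_\pm}\Psi_j\big(e\cdot\nabla\phi_\pm\mp2d_\pm\,\partial_t\phi_\pm\big)\,dz+o(1).
\end{align*}
If $\Psi_j$ is replaced by $1$, the last integral equals $\mp Ih^{n+1}$, since the term with $\partial_t$ integrates to zero. To estimate the effect of this replacement, let $z\in H_\pm\cap C(0,2h)$ with $d_\pm(z)>4\tau_0h$. Then
\[
\liminf_{j\to\infty}\delta_j(z)\geq d_\pm(z)>4\tau_0h,\qquad\limsup_{j\to\infty}D_j(z)\leq2h,
\]
so $\Psi_j(z)=1$ for large $j$. By \eqref{tau0} and scaling, the replacement therefore changes the integral by at most $Ih^{n+1}/2+o(1)$.

It follows that for large $j$ the numbers $\int\phi_+\,d\widetilde\nu_j$ and $\int\phi_-\,d\widetilde\nu_j$ have opposite signs and are bounded away from $0$. Translating $\phi_\pm$ by $w$, with $\|w\|\leq\kappa_j$, changes these numbers by $o(1)$, uniformly in $w$, because $\Psi_jV_j$ and $\Psi_jv_j$ are locally uniformly bounded. Since $\kappa_j\to0$, we conclude that $0\in\cE_1(\widetilde\nu_j,\kappa_j)$ for large $j$. This is a contradiction.
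\end{proof}

\begin{proof}[Proof of Lemma \ref{keylemma}]
Let $\kappa$ be as in Lemma \ref{compact}. The scales $\kappa/8<\rho\leq1/4$ contribute a bounded amount, since $\cB_\rho\subset\{D\leq1\}$. For $\rho\leq\kappa/8$, that lemma gives
\[
\cB_\rho\subset\{\kappa\rho<D\leq\rho\}\,\cup\,\{D\leq\rho,\ S_\kappa(\cdot,\rho)>\kappa\}\,\cup\,\bigcup_{i=1}^n\cE_\rho(\nu_i,\kappa).
\]
We sum the $\sigma$-measures of these sets over dyadic $\rho$. The sets of the first kind have bounded overlap and lie in $\{D\leq1\}$. For those of the second kind, we use Chebyshev's inequality and Corollary \ref{Ssum}. For the rest, we use Lemma \ref{signs} and the bound $\|\nu_i\|\lesssim1$. Each of the three sums is $\lesssim1$. This proves Lemma \ref{keylemma}, and with it Proposition \ref{mainprop} and Theorem \ref{main}.
\end{proof}

\end{document}
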